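\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Minimal Lagrangian extensions and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonsante and Schlenker that every
quasi-symmetric homeomorphism of the circle has a unique quasi-conformal minimal
Lagrangian extension to the hyperbolic plane. The extension still comes from a
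maximal surface in anti-de Sitter space. Here the surface is constructed using
totally geodesic barriers and the subharmonicity of the Euclidean length of its
normal. It is unique because its equation is invariant under the addition of
constants, and its boundary is identified by a monotonicity property of minimal
Lagrangian maps along geodesics. No causality theory, convex hull or Lorentzian
existence theorem is needed. The same argument gives existence and uniqueness of
entire maximal hypersurfaces in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The universal Teichm\"uller space}\label{ss:qs}

All homeomorphisms of $S^1$ and of $\HH^2$ in this paper preserve the orientation.
A quasi-conformal homeomorphism of $\HH^2$ extends to a homeomorphism of the closed
disk, and the maps of $S^1$ obtained in this way are the \emph{quasi-symmetric}
homeomorphisms \cite{Ahl}. Modulo M\"obius transformations, they form the universal
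Teichm\"uller space. We need only one further property of these maps. Set
\[
\crs(a_1,a_2,a_3,a_4)=\frac{|a_1-a_2|\,|a_3-a_4|}{|a_1-a_3|\,|a_2-a_4|}~.
\]
If $\phi$ is quasi-symmetric, then $\phi$ and $\phi^{-1}$ are quasi-M\"obius
\cite{Vai}. In particular:
\begin{enumerate}
\item[(Q)] along a sequence of quadruples of distinct points of $S^1$, the
cross-ratio tends to $0$ if and only if the cross-ratio of the images by $\phi$
tends to $0$.
\end{enumerate}

\subsection{Minimal Lagrangian diffeomorphisms}

It is natural to look for a preferred quasi-conformal extension of a given
quasi-symmetric map. One answer is the harmonic extension, conjectured by Schoen
\cite{Sch} and obtained by Markovi\'c \cite{Mar}. We are concerned with another.

\begin{defi}
A diffeomorphism of $\HH^2$ is \emph{minimal Lagrangian} if it preserves the area
form and its graph has zero mean curvature in $\HH^2\times\HH^2$.
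\end{defi}

\begin{theorem}[Bonsante--Schlenker \cite{BS}]\label{tm:main}
Let $\phi:S^1\to S^1$ be a quasi-symmetric homeomorphism. Exactly one minimal
Lagrangian diffeomorphism $\Phi:\HH^2\to\HH^2$ extends continuously to $S^1$ with
boundary value $\phi$, and this diffeomorphism is quasi-conformal.
\end{theorem}

The analogous statement for closed surfaces is due to Labourie \cite{Lab} and
Schoen \cite{Sch}, and existence for small dilatation to Aiyama, Akutagawa and Wan
\cite{AAW}. Our purpose is to give a simpler proof of Theorem \ref{tm:main}. It is
deduced in Section \ref{sc:proof} from the three statements below, all of which are
proved here.

\subsection{Maximal hypersurfaces in $AdS_{n+1}$}

The anti-de Sitter space $AdS_{n+1}$ is conformal to the product of a hemisphere
with a time-like circle. An entire space-like hypersurface is the graph of a
function on the hemisphere, and it has a boundary value on the equator $S^{n-1}$.
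It is \emph{maximal} if its shape operator $B$ is traceless. We write
$\osc\tau=\max\tau-\min\tau$.

\begin{theorem}\label{tm:plateau}
Let $n\geq2$, and let $\tau:S^{n-1}\to\R$ be $1$-Lipschitz with $\osc\tau<\pi$.
There is a unique maximal graph in $AdS_{n+1}$ with boundary value $\tau$. It is
complete and satisfies $|B|^2\leq n$.
\end{theorem}

The hypothesis holds when the graph of $\tau$ is nowhere time-like and contains no
light-like segment, which is the case treated in \cite{BS}. In the form above the
result is due to Seppi, Smith and Toulisse \cite{SST} and to Trebeschi \cite{Tre}.

\subsection{Maximal surfaces and minimal Lagrangian diffeomorphisms}

The boundary at infinity of $AdS_3$ is $S^1\times S^1$, and the graph of a
homeomorphism $\phi$ of $S^1$ is described by a function $\tau_\phi$ to which
Theorem \ref{tm:plateau} applies (Section \ref{ss:3d}). We denote the principal
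curvatures of a maximal surface by $\pm\lambda$, with $\lambda\geq0$. Its Gauss
curvature is then $\lambda^2-1$.

\begin{theorem}\label{tm:gap}
Let $S\subset AdS_3$ be a complete maximal graph whose boundary at infinity is the
graph of a quasi-symmetric homeomorphism. Then $\sup_S\lambda<1$.
\end{theorem}

\begin{prop}\label{pr:dict}
To each minimal Lagrangian diffeomorphism $\Phi$ of $\HH^2$ one can associate a
complete maximal graph $S_\Phi\subset AdS_3$, defined up to the antipodal map, with
the following properties.
\begin{enumerate}
\item The pair $\pm S_\Phi$ determines $\Phi$.
\item If $\Phi$ extends continuously by a homeomorphism $\phi$ of $S^1$, then one
of $\pm S_\Phi$ has boundary value $\tau_\phi$.
\item Every complete maximal graph with $\sup\lambda<1$ is of the form $\pm S_\Phi$
with $\Phi$ quasi-conformal.
\end{enumerate}
\end{prop}

\subsection{Comparison with earlier proofs}

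The proof in \cite{BS} relies on Bartnik's existence theorem and interior gradient
estimate \cite{Bar}, and on a study of domains of dependence, convex hulls and their
width. Later proofs use surfaces of constant curvature (Bonsante and Seppi
\cite{BSe}), pseudo-holomorphic curves (Labourie, Toulisse and Wolf \cite{LTW}), or
a perturbation theory for non-compact maximal submanifolds \cite{SST}. The approach
of \cite{Tre} again rests on estimates of Bartnik and Ecker. These works have wider
aims than Theorem \ref{tm:main}. Sagman \cite{Sag} proved uniqueness without anti-de
Sitter geometry when the Hopf differential is integrable.

Three steps are simpler here.
\begin{itemize}
\item \emph{Existence.} For smooth boundary data, explicit hyperplanes bound the
normal $N$ on the boundary of a ball, and the equation $\Delta N=|B|^2N$ carries the
bound to the interior. The bound is uniform as the ball grows, so it gives a
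solution and its completeness at once (Proposition \ref{pr:smooth}).
\item \emph{Uniqueness.} The difference of two solutions is continuous on the closed
ball, so the ordinary maximum principle applies (Lemma \ref{lm:comp}).
\item \emph{Boundary values.} A minimal Lagrangian map sends each geodesic ray into
a half-plane determined by its differential at the initial point (Lemma
\ref{lm:half}). This replaces the analysis in \cite{BS} of equidistant surfaces and
of tangent planes which become light-like.
\end{itemize}

Much of the rest is borrowed, although we include the proofs. The correspondence
between surfaces and maps comes from \cite{Mess,AAW,KS,BS}, the Codazzi tensor of a
minimal Lagrangian map from \cite{Lab}, and the formula for $S_\Phi$ from
\cite{BSe}. The bound $|B|^2\leq n$ is Ishihara's \cite{Ish}, by the method of Cheng
and Yau \cite{CY}. The passage from smooth to general data, with a light-like line
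as the only obstruction, follows \cite{LTW,SST}. Theorem \ref{tm:gap} is proved by
the limiting argument of \cite{BS}, with the width left out. Our barriers are a form
of the classical bounded slope condition \cite[\S 12.4]{GT}. Li and Shi \cite{LS}
used the comparison of Lemma \ref{lm:comp} to characterize totally geodesic slices.
We have not found the proof of Proposition \ref{pr:smooth}, or this use of Lemma
\ref{lm:half}, in the literature.

Besides basic submanifold geometry and the facts in Section \ref{ss:qs}, we use
without proof only the textbook elliptic theory stated in Section \ref{ss:max} and
the Omori--Yau principle stated in Section \ref{ss:B}.

\subsection{What follows}

Section \ref{sc:ads} sets up coordinates. Section \ref{sc:graphs} contains the
comparison principle and the proof of Proposition \ref{pr:dict}. Theorem
\ref{tm:plateau} is proved in Section \ref{sc:exist}, Theorem \ref{tm:gap} in
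Section \ref{sc:gap}, and Theorem \ref{tm:main} in Section \ref{sc:proof}.

\section{The anti-de Sitter space}\label{sc:ads}

\subsection{Definitions}

On $\R^{n,2}=\R^n\times\C$ we consider both the quadratic form and the Euclidean
norm given, for $Y=(z,w)$, by
\[
\langle Y,Y\rangle=|z|^2-|w|^2~,\qquad \|Y\|^2=|z|^2+|w|^2~.
\]
The space $AdS_{n+1}$ is the quadric $\langle Y,Y\rangle=-1$. Its boundary at
infinity is the set of null lines.

Let $D_r\subset\R^n$ be the open ball of radius $r$ centered at $0$, let $D=D_1$,
and put $h(x)=\sqrt{1-|x|^2}$. The map
\[
(x,t)\mapsto h(x)^{-1}(x,e^{it})
\]
identifies $D\times\R/2\pi\Z$ with $AdS_{n+1}$. In these coordinates the metric is
\begin{equation}\label{eq:metric}
h^{-2}(\sigma-dt^2)~,\qquad\text{where }\sigma=|dx|^2+dh^2~.
\end{equation}
Thus $(D,\sigma)$ is a round hemisphere and $(D,h^{-2}\sigma)$ is the Klein model of
hyperbolic space. The future is the direction of increasing $t$.

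\subsection{The 3-dimensional case}\label{ss:3d}

For $n=2$, identify $(z,w)\in\C\times\C$ with the matrix
$\left(\begin{smallmatrix}w&z\\ \bar z&\bar w\end{smallmatrix}\right)$. Then
$\langle Y,Y\rangle=-\det Y$ and $AdS_3=SU(1,1)$. The maps $Y\mapsto QYP^{-1}$, for
$P,Q\in SU(1,1)$, are isometries preserving the time orientation.

We take for $\HH^2$ the set of future unit vectors at the identity, that is, the
sheet through $o=(0,i)$ of the hyperboloid of traceless matrices of determinant $1$.
The group $SU(1,1)$ acts on it by $\Ad_Y y=YyY^{-1}$. The map $\Ad_Yo\mapsto Y(0)$,
where $Y$ acts on the right-hand side as a M\"obius transformation, identifies
$\HH^2$ with the Poincar\'e disk. The following facts are immediate at $y=o$, hence
hold at each $y\in\HH^2$. A vector $v\in T_y\HH^2$ satisfies
\[
yv=-vy=Jv~,
\]
where $J$ is the rotation of angle $\pi/2$, and the commutator of two tangent
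vectors is a multiple of $y$.

A null line is spanned by a matrix $\xi=(e^{i\theta},e^{it})$ of rank one. Its
kernel and its image are the points
\[
a=-e^{i(\theta-t)}~,\qquad a'=e^{i(\theta+t)}
\]
of $S^1\subset\C P^1$. This identifies the boundary at infinity with
$S^1\times S^1$, on which $Y\mapsto QYP^{-1}$ acts as $(P,Q)$. For $X\in AdS_3$ we
have $\langle X,\xi\rangle=-\frac12\tr(X^{-1}\xi)$, and for two null vectors
$\langle\xi_1,\xi_2\rangle=\cos(\theta_1-\theta_2)-\cos(t_1-t_2)$. A matrix of rank
one is traceless exactly when its kernel equals its image. Therefore
\begin{align}
\langle X,\xi\rangle=0&\iff X(a)=a'~,\label{eq:orth1}\\
\langle\xi_1,\xi_2\rangle=0&\iff a_1=a_2\ \text{ or }\ a_1'=a_2'~.\label{eq:orth2}
\end{align}

Given a homeomorphism $\phi$ of $S^1$, choose an increasing function $\tilde\phi$
with $\phi(-e^{is})=e^{i\tilde\phi(s)}$. The curve
$(\theta,t)=\frac12(\tilde\phi(s)+s,\tilde\phi(s)-s)$ is the graph of a
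$2\pi$-periodic function $\tau_\phi$, and the vectors
$(e^{i\theta},e^{i\tau_\phi(\theta)})$ represent the points of the graph of $\phi$.
The function $\tau_\phi$ strictly decreases distances. So, as a function on $S^1$,
it is $1$-Lipschitz with $\osc\tau_\phi<\pi$.

\section{Space-like graphs}\label{sc:graphs}

\subsection{Definitions}

A \emph{space-like graph} is a hypersurface $S=\{t=u(x)\}$, where $u:D\to\R$ is
smooth and $|du|_\sigma<1$. The function $u$ is determined by $S$ up to a constant
in $2\pi\Z$. As the hemisphere is convex, $u$ is $1$-Lipschitz for $\sigma$ and
extends continuously to $\overline D$. Its restriction to $S^{n-1}$ is the
\emph{boundary value} of $S$. The null lines which are limits of lines through
points of $S$ form the \emph{boundary at infinity} $\partial_\infty S$. They are
spanned by the vectors $(\theta,e^{iu(\theta)})$, $\theta\in S^{n-1}$.

A local diffeomorphism between connected Riemannian manifolds is a covering if its
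source is complete and it multiplies lengths by at least a positive constant. By
\eqref{eq:metric}, the projection from a space-like hypersurface to
$(D,h^{-2}\sigma)$ does not decrease lengths. This proves the next lemma.

\begin{lemma}\label{lm:graph}
A space-like immersion of a connected $n$-manifold into $AdS_{n+1}$, with complete
induced metric, is an embedding onto a space-like graph.
\end{lemma}

\subsection{Maximal graphs}\label{ss:max}

We denote by $X$ the position vector of $S$, by $N$ its future unit normal, and by
$B=dN$ its shape operator. Both $X$ and $N$ take values in $\R^{n,2}$. If $e$ is a
parallel tangent field along a curve of $S$, then
\begin{equation}\label{eq:frame}
e'=\langle X',e\rangle X+\langle BX',e\rangle N~,\qquad N'=BX'~.
\end{equation}
Suppose that $S$ is maximal. By the Codazzi equation $B$ is divergence free, so
\eqref{eq:frame} gives
\begin{equation}\label{eq:lap}
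\Delta X=nX~,\qquad \Delta N=|B|^2N~.
\end{equation}
If $\kappa_i$ are the principal curvatures, the sectional curvatures of the
principal planes are $K_{ij}=-1-\kappa_i\kappa_j$, and the Ricci curvature has
eigenvalues $\kappa_i^2-(n-1)$. Simons' identity for a traceless Codazzi tensor
reads
\begin{equation}\label{eq:simons}
\tfrac12\Delta|B|^2=|\nabla B|^2+\sum_{i<j}K_{ij}(\kappa_i-\kappa_j)^2
=|\nabla B|^2+|B|^2(|B|^2-n)~.
\end{equation}

The volume element of a graph is $h^{-n}\sqrt{1-|du|_\sigma^2}\,d\mathrm{vol}_\sigma$,
so the graph is maximal if and only if
\begin{equation}\label{eq:pde}
\dive_\sigma\left(\frac{h^{-n}\,\nabla^\sigma u}{\sqrt{1-|du|_\sigma^2}}\right)=0~.
\end{equation}
This equation involves $u$ only through its derivatives, and it is elliptic on the
convex set $|du|_\sigma<1$. Solutions are always assumed to satisfy this inequality.
We fix $\alpha\in(0,1)$ and use the following results from \cite{GT}.
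\begin{enumerate}
\item[(E1)] (Theorem 3.5.) Let $\mathcal L=a^{ij}\partial_{ij}+b^i\partial_i$ be
elliptic with continuous coefficients on a connected open set. If
$\mathcal L\psi\geq0$ and $\psi$ attains its maximum, then $\psi$ is constant. If
$\psi\geq0$, $\mathcal L\psi\leq C\psi$ and $\psi$ vanishes at a point, then
$\psi\equiv0$.
\item[(E2)] (Theorem 6.14.) If $\mathcal L$ as above is elliptic with $C^\alpha$
coefficients on $\overline D_r$, it is an isomorphism from the space of
$C^{2,\alpha}$ functions vanishing on $\partial D_r$ onto $C^\alpha(\overline D_r)$.
\item[(E3)] (Theorems 13.1 and 13.2, followed by the Schauder estimates of Chapter
6.) Let $r,k<1$, and let $u$ be a $C^2$ solution of \eqref{eq:pde} on $D_r$ with
$|du|_\sigma\leq k$. Then $u$ is smooth, and each of its derivatives is bounded on
each compact subset of $D_r$ by a constant independent of $u$. If
$u\in C^{2,\alpha}(\overline D_r)$, its norm in this space is bounded in terms of
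$n,\alpha,r,k$ and the $C^3$ norm of $u|_{\partial D_r}$.
\end{enumerate}

\begin{lemma}\label{lm:comp}
Let $0<r\leq1$, and let $u_1,u_2$ be solutions of \eqref{eq:pde} on $D_r$ which are
continuous on $\overline D_r$. Then $u_1-u_2$ attains its maximum on $\partial D_r$.
\end{lemma}

\begin{proof}
Integrating the linearization of \eqref{eq:pde} along the segment from $u_2$ to
$u_1$ gives $\mathcal L(u_1-u_2)=0$, with $\mathcal L$ as in (E1). So $u_1-u_2$ is
constant if its maximum on $\overline D_r$ is attained in $D_r$. The degeneration of
$\mathcal L$ at the boundary when $r=1$ plays no role.
\end{proof}

\subsection{From diffeomorphisms of $\HH^2$ to maximal graphs}\label{ss:tosurf}

In the rest of this section $n=2$. The \emph{Gauss maps} of a space-like graph $S$
are
\[
f=X^{-1}N~,\qquad g=NX^{-1}=\Ad_Xf~.
\]
They take values in $\HH^2$ and do not change when $(X,N)$ is replaced by $(-X,-N)$.

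Let $\Phi$ be a minimal Lagrangian diffeomorphism. Consider the polar decomposition
$d\Phi=Rb$, where $b$ is a positive self-adjoint endomorphism of $T\HH^2$ with
$\det b=1$, and $R_y:T_y\HH^2\to T_{\Phi(y)}\HH^2$ is an orientation-preserving
isometry. We write $E$ for the identity of $T\HH^2$.

\begin{lemma}\label{lm:parallel}
$R$ sends a parallel field along a curve $c$ to a parallel field along
$\Phi\circ c$.
\end{lemma}

\begin{proof}
Parametrize the graph of $\Phi$ by the first factor. Since $E+b^2=(\tr b)\,b$, the
induced metric is conformal to $\langle b\,\cdot,\cdot\rangle$, whose complex
structure is $Jb$. The graph is minimal, so the identity map from this Riemann
surface to $\HH^2$ is harmonic. This means that $d^\nabla(Jb)=0$, that is,
$d^\nabla b=0$. Since $R$ is a rotation, $\nabla R=\omega\otimes RJ$ for a $1$-form
$\omega$. Hence
\[
0=d^\nabla(d\Phi)(v_1,v_2)=RJb\,\big(\omega(v_1)v_2-\omega(v_2)v_1\big)
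\]
for all $v_1,v_2$, and $\omega=0$.
\end{proof}

For $y\in\HH^2$, let $X(y)\in SU(1,1)$ represent the isometry of $\HH^2$ which sends
$y$ to $\Phi(y)$ with differential $-R_y$. As $\HH^2$ is simply connected, this
defines a smooth map $X:\HH^2\to AdS_3$, unique up to sign. We call its image
$S_\Phi$.

\begin{proof}[Proof of Proposition \ref{pr:dict}: $S_\Phi$ is a complete maximal
graph, and (1) holds]
Put $\eta=X^{-1}dX$. Let $e$ be a parallel unit field along a curve with velocity
$v$ at $y$. By Lemma \ref{lm:parallel}, $\Ad_Xe=-Re$ is parallel, so both $e'$ and
$e'+[\eta(v),e]$ are multiples of $y$. The component of $\eta(v)$ tangent to $\HH^2$
contributes a multiple of $y$ to the bracket, while $[y,e]=2Je$. Therefore
$\eta(v)\in T_y\HH^2$.

Differentiating $\Phi(y)=\Ad_{X(y)}y$ now gives $-bv=v+[\eta(v),y]=v-2J\eta(v)$, so
\[
\eta=-\tfrac12J(E+b)~.
\]
Thus $X$ is a space-like immersion whose induced metric is at least one quarter of
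the hyperbolic metric. It is complete, and $S_\Phi$ is a graph by Lemma
\ref{lm:graph}. Its future normal is $N=Xy$, and
$X^{-1}dN=E-J\eta=\frac12(E-b)$. So
\[
B=\eta^{-1}\circ\tfrac12(E-b)=(E+b)^{-1}J(E-b)~.
\]
This matrix has zero diagonal in an orthonormal eigenbasis of $b$, and $S_\Phi$ is
maximal. Finally $f=y$ and $g=\Phi(y)$ at the point $X(y)$, so that
$\Phi=g\circ f^{-1}$.
\end{proof}

\subsection{The boundary at infinity}

\begin{lemma}\label{lm:half}
Let $c:[0,\infty)\to\HH^2$ be a geodesic ray with $c'(0)=e$. Then
$\langle\Phi(c(T)),Re\rangle>0$ for all $T>0$.
\end{lemma}

\begin{proof}
Let $\gamma=\Phi\circ c$ and $V=Rc'$. By Lemma \ref{lm:parallel}, $V$ is parallel
along $\gamma$, so $V'=\langle\gamma',V\rangle\gamma=\langle bc',c'\rangle\gamma$.
Two points of $\HH^2$ have negative scalar product, hence
\[
\frac{d}{ds}\langle\gamma(T),V(s)\rangle
=\langle bc',c'\rangle\,\langle\gamma(T),\gamma(s)\rangle<0~.
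\]
The function $\langle\gamma(T),V(s)\rangle$ vanishes at $s=T$, so it is positive at
$s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dict} (2)]
Let $y\in\HH^2$ and $a\in S^1$, and let $e$ be the direction of the ray from $y$ to
$a$. By Lemma \ref{lm:half}, $\phi(a)$ is in the closure of the half-plane whose
boundary passes through $\Phi(y)$ with inner normal $Re$. The isometry $X(y)$ sends
$a$ to the endpoint of the ray from $\Phi(y)$ in the direction $-Re$, and this
endpoint is not in that closure. So $X(y)(a)\neq\phi(a)$.

By \eqref{eq:orth1}, the scalar product of $X(y)$ with
$(e^{i\theta},e^{i\tau_\phi(\theta)})$ does not vanish for any $(y,\theta)$. After
changing the sign of $X$ if necessary, it is always negative. If $S_\Phi$ is the
graph of $u$, this says that
\[
x\cdot e^{i\theta}<\cos\big(u(x)-\tau_\phi(\theta)\big)
\qquad\text{for all }x\in D,\ \theta\in\R~,
\]
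where the dot is the Euclidean product of $\R^2$. Letting $x\to e^{i\theta}$ shows
that the continuous function $u(e^{i\theta})-\tau_\phi(\theta)$ takes its values in
$2\pi\Z$. It is therefore constant, and we can normalize $u$ so that it vanishes.
\end{proof}

\subsection{From maximal graphs to diffeomorphisms of $\HH^2$}

\begin{proof}[Proof of Proposition \ref{pr:dict} (3)]
Let $S$ be a complete maximal graph with $\sup\lambda<1$. Identify $T_pS$
isometrically with $T_{f(p)}\HH^2$ by $v\mapsto X^{-1}v$. Differentiating the
definitions of $f$ and $g$, and using $fv=-vf=Jv$, we find
\[
df=B+J~,\qquad dg=\Ad_X\circ(B-J)~.
\]
We have $BJ=-JB$ and $B^2=\lambda^2E$, and $BJ$ is self-adjoint with eigenvalues
$\pm\lambda$. So $df$ and $dg$ both have singular values $1\pm\lambda$. Since $S$ is
complete and $\sup\lambda<1$, the maps $f$ and $g$ are coverings of $\HH^2$, hence
diffeomorphisms. The differential of $\Phi=g\circ f^{-1}$ is
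\[
\Ad_X\circ(B-J)(B+J)^{-1}=-\Ad_X\circ\, b~,\qquad\text{where }
b=\frac{(1+\lambda^2)E+2BJ}{1-\lambda^2}~.
\]
The operator $b$ is self-adjoint with eigenvalues $(1\pm\lambda)/(1\mp\lambda)$. So
$\Phi$ preserves the area form and is quasi-conformal, and its polar decomposition
has $R=-\Ad_X$. The equality $S=\pm S_\Phi$ will follow once we know that the graph
of $\Phi$ is minimal.

This graph is parametrized by $(f,g)$, which is conformal because
$|df(v)|^2+|dg(v)|^2=2(1+\lambda^2)|v|^2$. Let $Y^*$ be the adjugate of a matrix
$Y$. It depends linearly on $Y$, and $Y^*Y=YY^*=-\langle Y,Y\rangle$. Then $f=X^*N$,
and \eqref{eq:lap} gives, in an orthonormal eigenbasis $(e_1,e_2)$ of $B$,
\[
\Delta f=(2+2\lambda^2)f+2\lambda(e_1^*e_1-e_2^*e_2)=(2+2\lambda^2)f~.
\]
So $\Delta f$ is normal to $\HH^2$, and $f$ is harmonic. The same computation
applies to $g=NX^*$. Thus $(f,g)$ is a conformal harmonic immersion, and its image
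is minimal.
\end{proof}

\section{Existence and regularity of maximal graphs}\label{sc:exist}

In this section $n\geq2$ is arbitrary.

\subsection{Hyperplanes as barriers}

For $t_0\in\R$ and $m\in D$, the graph of
\[
\ell(x)=t_0+\arcsin(m\cdot x)
\]
is a component of the intersection of $AdS_{n+1}$ with $(m,ie^{it_0})^\perp$. It is
totally geodesic, so $\ell$ solves \eqref{eq:pde}. We call $\ell$ a \emph{hyperplane
of slope} $|m|$. Its normal is constant, and
\[
|d\ell|_\sigma^2=\frac{|m|^2-(m\cdot x)^2}{1-(m\cdot x)^2}\leq|m|^2
=\frac{\|N\|^2-1}{\|N\|^2+1}~.
\]
A space-like graph is tangent to such a hyperplane at each of its points, so it
satisfies
\begin{equation}\label{eq:slope}
|du|_\sigma^2\leq\frac{\|N\|^2-1}{\|N\|^2+1}~.
\end{equation}

\begin{lemma}\label{lm:barrier}
Let $\tau:S^{n-1}\to\R$ be smooth with $L=\max|d\tau|<1$. There is $k<1$ such that,
for all $s\in[0,1]$ and $\theta_0\in S^{n-1}$, there are hyperplanes $\ell_\pm$ of
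slope at most $k$ with $\ell_-\leq s\tau\leq\ell_+$ on $S^{n-1}$ and equality at
$\theta_0$.
\end{lemma}

\begin{proof}
Put $\psi=s\tau-s\tau(\theta_0)$ and $q=\nabla\psi(\theta_0)\in\theta_0^\perp$, and
let $\delta\in[0,\pi]$ be the distance from $\theta$ to $\theta_0$. There are
$\epsilon,C>0$, depending only on $\tau$, such that
\[
\cos\psi-\theta_0\cdot\theta\geq\cos L\delta-\cos\delta\geq\epsilon\delta^2~,\qquad
|\sin\psi-q\cdot\theta|\leq C\delta^2~,
\]
the second inequality being Taylor's formula. With $\beta=\arctan(C/\epsilon)$ we
obtain
\[
\cos\beta\,|\sin\psi-q\cdot\theta|\leq\sin\beta\,(\cos\psi-\theta_0\cdot\theta)~.
\]
Setting $m_\pm=(\cos\beta)\,q\mp(\sin\beta)\,\theta_0$, this is the pair of
inequalities
\[
\sin(\psi-\beta)\leq m_+\cdot\theta~,\qquad \sin(\psi+\beta)\geq m_-\cdot\theta~.
\]
Here $|m_\pm|\leq k$, where $k^2=L^2\cos^2\beta+\sin^2\beta<1$. In particular
$\psi-\beta$ never equals $\pi/2$. It is negative at $\theta_0$, so it is less than
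$\pi/2$ everywhere, and $\psi-\beta\leq\arcsin(m_+\cdot\theta)$. In the same way
$\psi+\beta\geq\arcsin(m_-\cdot\theta)$. Both are equalities at $\theta_0$, so we
can take $\ell_\pm(x)=s\tau(\theta_0)\pm\beta+\arcsin(m_\pm\cdot x)$.
\end{proof}

\subsection{Smooth boundary values}

\begin{prop}\label{pr:smooth}
Every smooth $\tau:S^{n-1}\to\R$ with $|d\tau|<1$ is the boundary value of a
complete maximal graph.
\end{prop}

\begin{proof}
Let $k$ be given by Lemma \ref{lm:barrier}, and fix $r\in(k,1)$. For $s\in[0,1]$ we
look for a solution $u\in C^{2,\alpha}(\overline D_r)$ of \eqref{eq:pde}, space-like
up to the boundary, with $u(r\theta)=s\tau(\theta)$. We claim that any such solution
satisfies
\begin{equation}\label{eq:apriori}
|du|_\sigma\leq k/r~.
\end{equation}

Fix $x_0=r\theta_0\in\partial D_r$, and let $\ell_\pm$ be as in Lemma
\ref{lm:barrier}. The functions $\ell_\pm(x/r)$ are hyperplanes of slope at most
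$k/r$. By Lemma \ref{lm:comp}, $u$ lies between them on $\overline D_r$, with
equality at $x_0$. So $du(x_0)$ is a convex combination of their differentials at
$x_0$. The future normal of a graph is a positive multiple of
$\partial_t+\nabla^\sigma u$. Hence $N(x_0)=\mu_+N_++\mu_-N_-$ with $\mu_\pm\geq0$,
where $N_\pm$ are the future unit normals of the two hyperplanes. Since
$\langle N_+,N_-\rangle\leq-1$, we have $\mu_++\mu_-\leq1$. Therefore
\[
\|N\|^2\leq\max\|N_\pm\|^2\leq\frac{1+(k/r)^2}{1-(k/r)^2}
\]
at each point of $\partial D_r$. By \eqref{eq:lap}, each coordinate $N^i$ of $N$
satisfies $\Delta(N^i)^2\geq2|B|^2(N^i)^2\geq0$. So $\|N\|^2$ is subharmonic, and the
same bound holds on $D_r$. Together with \eqref{eq:slope}, this proves
\eqref{eq:apriori}.

The set of $s$ for which a solution exists contains $0$. It is open by (E2) and the
implicit function theorem, because the linearization of \eqref{eq:pde} has no term
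of order zero. It is closed by \eqref{eq:apriori} and (E3). So there is a solution
$u_r$ for $s=1$.

By \eqref{eq:apriori} and (E3), $u_r$ converges smoothly on compact sets, along a
sequence $r\to1$, to a solution $u$ on $D$ with $|du|_\sigma\leq k$. Integration
along radii gives $|u_r(\rho\theta)-\tau(\theta)|\leq\arcsin r-\arcsin\rho$ for
$\rho\leq r$, so $u$ has boundary value $\tau$. The induced metric is at least
$(1-k^2)h^{-2}\sigma$, so it is complete.
\end{proof}

\subsection{The second fundamental form}\label{ss:B}

The Omori--Yau principle \cite{Omo,Yau} states the following. If $F$ is a $C^2$
function bounded from below on a complete Riemannian manifold with Ricci curvature
bounded from below, there is a sequence of points along which $F\to\inf F$,
$|\nabla F|\to0$ and $\liminf\Delta F\geq0$.

\begin{lemma}\label{lm:B}
A complete maximal graph satisfies $|B|^2\leq n$.
\end{lemma}

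\begin{proof}
The Ricci curvature is at least $1-n$. Put $\chi=|B|^2$ and $F=(1+\chi)^{-1/2}$. By
\eqref{eq:simons},
\[
\frac{\chi(\chi-n)}{(1+\chi)^2}\leq\frac{\Delta\chi}{2(1+\chi)^2}
=3|\nabla F|^2-F\Delta F~.
\]
Along an Omori--Yau sequence, $\chi$ tends to $\sup\chi\in[0,\infty]$ and the
right-hand side has non-positive upper limit. Hence $\sup\chi\leq n$.
\end{proof}

\subsection{A compactness lemma}

\begin{lemma}\label{lm:compact}
Let $u_j$ be functions defining complete maximal graphs $S_j$, and suppose that they
converge uniformly on $\overline D$ to a function $u$. Let $N_j$ be the normal of
$S_j$ at the point above $x=0$.
\begin{enumerate}
\item If $(N_j)$ is bounded, the convergence is smooth on compact subsets of $D$,
and $u$ defines a complete maximal graph.
\item If $\osc u<\pi$, then $(N_j)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first any space-like graph with $|B|^2\leq n$. At the point $p$ above $0$
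we have $X=(0,e^{it})$ and $N=(\nu\sinh\beta,\,ie^{it}\cosh\beta)$, for some unit
vector $\nu\in\R^n$ and some $\beta\geq0$. The unit tangent vectors at $p$ have
Euclidean norm at most $\|N(p)\|$, with equality for
\[
e=(\nu\cosh\beta,\,ie^{it}\sinh\beta)~.
\]
Along a unit speed curve starting at $p$, the vectors $X$, $N$ and a parallel
orthonormal tangent frame satisfy, by \eqref{eq:frame}, a linear differential system
with coefficients bounded in terms of $n$. So there is $C=C(n)$ such that
\begin{equation}\label{eq:growth}
\|X\|+\|N\|\leq Ce^{C\rho}\,\|N(p)\|\qquad\text{at distance }\rho\text{ from }p~.
\end{equation}
By Lemma \ref{lm:B}, this applies to each $S_j$.

(1) Distances in $S_j$ are at most the corresponding distances in
$(D,h^{-2}\sigma)$. So \eqref{eq:growth} and \eqref{eq:slope} keep $|du_j|_\sigma$
away from $1$ on each compact subset of $D$, uniformly in $j$. By (E3), the
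convergence is smooth, and the limit is a maximal graph with $|B|^2\leq n$. Estimate
\eqref{eq:growth} applies to the limit too. Since $\|X\|\to\infty$ as $|x|\to1$, its
metric balls are relatively compact, and it is complete.

(2) Suppose that $L_j=\|N_j\|\to\infty$ along a subsequence. Let $\gamma_j$ be the
geodesic of $S_j$ starting above $0$ with velocity the vector $e=e_j$ displayed
above. By \eqref{eq:frame} and \eqref{eq:growth}, $\|\gamma_j''\|=O(L_j)$ on
$[-1,1]$. For each fixed $s\in\R$, it follows that
\[
\gamma_j(s/L_j)=\gamma_j(0)+s\,e_j/L_j+O(1/L_j)~.
\]
As $L_j^2=\cosh^2\beta_j+\sinh^2\beta_j$, the $\C$-component of this point tends to
$e^{iu(0)}(1+is/\sqrt2)$. But the argument of the $\C$-component of a point of $S_j$
is a value of $u_j$. So the arc $e^{iu(\overline D)}$ contains an open half-circle,
and $\osc u\geq\pi$.
\end{proof}

\subsection{General boundary values}

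\begin{proof}[Proof of Theorem \ref{tm:plateau}]
Uniqueness is Lemma \ref{lm:comp} with $r=1$. For existence, choose smooth functions
$\tau_j$ with $|d\tau_j|<1$ which converge uniformly to $\tau$. (Average $\tau$ over
$SO(n)$ against a smooth approximate identity, and multiply by $1-1/j$.) Let $u_j$
be the solutions given by Proposition \ref{pr:smooth}. By Lemma \ref{lm:comp},
$\sup|u_i-u_j|\leq\sup|\tau_i-\tau_j|$, so $(u_j)$ converges uniformly to a function
$u$ with boundary value $\tau$. Comparison with constants gives
$\osc u\leq\osc\tau<\pi$. By Lemma \ref{lm:compact}, $u$ defines a complete maximal
graph, and Lemma \ref{lm:B} gives the bound on $B$.
\end{proof}

\section{Quasi-symmetry and negative curvature}\label{sc:gap}

We return to $n=2$. Then $|B|^2=2\lambda^2$, and Lemma \ref{lm:B} says that
$\lambda\leq1$. We first examine the case of equality.

\begin{lemma}\label{lm:flat}
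Let $S\subset AdS_3$ be a complete maximal graph with $\lambda=1$ at some point.
Then $\partial_\infty S$ contains four distinct points $(a_i,a_i')$, $1\leq i\leq4$,
such that the cross-ratios $\crs(a_1,\dots,a_4)$ and $\crs(a_1',\dots,a_4')$ are
defined, one being equal to $0$ and the other to $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:simons}, the non-negative function $1-\lambda^2$ satisfies
$\Delta(1-\lambda^2)\leq4(1-\lambda^2)$. So $\lambda\equiv1$ by (E1), and then
$\nabla B=0$ by \eqref{eq:simons}.

Fix a point $X_0\in S$, with normal $N_0$ and unit tangent vectors $e_\pm$ such that
$Be_\pm=\pm e_\pm$. Along the geodesic with initial velocity $e_\pm$, equations
\eqref{eq:frame} become $X''=X\pm N$ and $N'=\pm X'$. Hence
\[
2X(s)=(X_0\mp N_0)+\cosh(\sqrt2s)\,(X_0\pm N_0)+\sqrt2\sinh(\sqrt2s)\,e_\pm~.
\]
The endpoints of these two geodesics are the points $(a_i,a_i')$ of
$\partial_\infty S$ spanned by
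\[
\xi_1,\xi_3=X_0+N_0\pm\sqrt2\,e_+~,\qquad \xi_2,\xi_4=X_0-N_0\pm\sqrt2\,e_-~.
\]
We have $\langle\xi_1,\xi_3\rangle=\langle\xi_2,\xi_4\rangle=-4$, and all the other
products vanish. By \eqref{eq:orth2}, points with indices of the same parity differ
in both coordinates, while points with indices of opposite parity share a
coordinate. If $a_1=a_2$, then $a_2\neq a_3$ and $a_1\neq a_4$, so $a_2'=a_3'$ and
$a_1'=a_4'$. The two cross-ratios are then $0$ and $1$. If $a_1'=a_2'$, the roles of
the coordinates are exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:gap}]
Let $\partial_\infty S$ be the graph of $\phi$, and suppose that $\lambda(p_j)\to1$
for some points $p_j\in S$. Choose $P_j\in SU(1,1)$ with $\Ad_{P_j}f(p_j)=o$, and put
$Q_j=P_jX(p_j)^{-1}$. The surface $S_j=Q_jSP_j^{-1}$ is complete and maximal, passes
through the identity with normal $o$, and has the graph of
$\phi_j=Q_j\circ\phi\circ P_j^{-1}$ as boundary at infinity. By Lemma
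\ref{lm:graph}, it is the graph of a function $u_j$ with $u_j(0)=0$.

The $u_j$ are $1$-Lipschitz, so a subsequence converges uniformly on $\overline D$.
By Lemma \ref{lm:compact} (1), the limit is a complete maximal graph with
$\lambda=1$ above $0$. The four points given by Lemma \ref{lm:flat} are limits of
points of the graphs of the $\phi_j$. We thus find quadruples of distinct points of
$S^1$ whose cross-ratios tend to $0$ while those of their images by $\phi_j$ tend to
$1$, or conversely. Since $P_j$ and $Q_j$ preserve cross-ratios, this contradicts
property (Q) for $\phi$.
\end{proof}

\section{Proof of the main result}\label{sc:proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $\phi$ be quasi-symmetric. Theorem \ref{tm:plateau} provides a complete maximal
graph $S$ with boundary value $\tau_\phi$, so that $\partial_\infty S$ is the graph
of $\phi$. By Theorem \ref{tm:gap}, $\sup_S\lambda<1$. By Proposition \ref{pr:dict}
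(3), $S=\pm S_\Phi$ for a quasi-conformal minimal Lagrangian diffeomorphism $\Phi$.
Being quasi-conformal, $\Phi$ extends continuously by a homeomorphism of $S^1$. The
graph of this homeomorphism is $\partial_\infty S$ by Proposition \ref{pr:dict} (2),
so the homeomorphism is $\phi$.

Now let $\Psi$ be any minimal Lagrangian diffeomorphism which extends continuously
by $\phi$. By Proposition \ref{pr:dict} (2), one of $\pm S_\Psi$ is a maximal graph
with boundary value $\tau_\phi$. It is equal to $S$ by Lemma \ref{lm:comp}, and
$\Psi=\Phi$ by Proposition \ref{pr:dict} (1).
\end{proof}

\end{document}
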